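# Exact Multifractal Spectrum of the Dynamical Heterogeneity in a Two-Dimensional Facilitated Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the surviving bonds of the two-dimensional Fredrickson–Andersen model converge, at low temperature, to a Gaussian multiplicative chaos. Their singularity spectrum is exactly parabolic and is determined by the surviving fraction alone. At a fixed ratio of observation time to bond life-time, its width grows as $T^{-1/2}$. The limit has the same law as a critical wave function of Anderson localization. We also show that the broken bonds of a soft-core mixture, taken at fixed density, have trivial exponents for moments $0\le q\le 7/2$.

---

Relaxation in a supercooled liquid is spatially uneven, as can be seen by marking the bonds that break within a given time [1]. Sakikawa and Narikiyo [2] measured the singularity spectrum of the broken bonds in a simulated soft-core mixture, at two temperatures and one box size. They found a wider spectrum at the lower temperature and suggested an analogy with Anderson localization. Whether such a spectrum describes a scaling limit has remained unclear. A search in an aging spin glass found no multifractality [3], and recent avalanche descriptions use a single fractal dimension [4].

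In this note we derive a multifractal scaling limit for a standard model of dynamical heterogeneity, the one-spin facilitated Fredrickson–Andersen (FA) model [5]. Rigorous work on its stationary dynamics has mainly concerned time scales, which are known in two dimensions up to logarithmic factors [6,7]. Fractal sets of persistent sites are familiar from coarsening problems [8]. The closest results concern a single planar random walk. Its unvisited sites are multifractal [9,10], and Abe and Biskup [11] proved that in a wired domain they converge to a multiplicative chaos. Here we treat an infinite interacting system in equilibrium, whose defects branch and coalesce. To our knowledge this is the first proof of multifractal dynamical heterogeneity in such a glass model.

We use the box-counting spectrum of Ref. 2. A square of side $L$ is divided into boxes of side $l$, and $\mu_k$ is the fraction of the marked bonds in box $k$. We put

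$$
\tau(q)=\frac{\ln\sum_k\mu_k^q}{\ln(l/L)},\qquad \alpha(q)=\tau'(q),\qquad f(\alpha(q))=q\alpha(q)-\tau(q), \tag{1}
$$

and $D_q=\tau(q)/(q-1)$. The letter $C$ denotes constants that may change from line to line.

We first ask which bonds should be marked. In the units of Ref. 2 the pair potential is nonnegative and is at least $r^{-12}$ for $r\le1$, and every bond is shorter than 2.

**Theorem 1.** *In any configuration with potential energy at most $E_0L^2$, mark any $n_{\rm b}L^2$ bonds. For $1\le l<L$ and $0\le q\le7/2$,*

$$
2-\frac75\,\frac{\ln(C/n_{\rm b})}{\ln(L/l)}\le D_q\le2, \tag{2}
$$

*where $C$ depends only on $E_0$.*

*Proof.* Cut the boxes into cells of side between 1 and 2, and let cell $i$ contain $\nu_i$ particles. If $\nu_i$ is large, subdivision into at most $\nu_i/2$ squares gives at least $\nu_i/2$ pairs at distance $O(\nu_i^{-1/2})$. Their energy is at least $\nu_i^7/C$, so $\sum_i\nu_i^7\le CL^2$.

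The number $B_i$ of bonds centered in cell $i$ is at most the square of the number of particles in nearby cells. Hence $\sum_iB_i^{7/2}\le CL^2$. Hölder's inequality in each box gives $\sum_k\mu_k^{7/2}\le Cn_{\rm b}^{-7/2}(l/L)^5$. Finally, $D_q$ is nonincreasing and $D_0\le2$. ∎

In Ref. 2 about five percent of the bonds are broken at each temperature. With $n_{\rm b}$ bounded below, (2) forces $D_q\to2$ as $L/l\to\infty$, uniformly on cooling and however large the correlation length becomes. Nontrivial exponents in this range require a sparse set. We therefore mark the bonds that *survive* inside a relaxing region.

In the FA model each site $x\in\mathbb Z^2$ represents a cage, mobile if $\eta_x=1$ and immobile if $\eta_x=0$. Let $n_x$ be the number of mobile neighbors and $c=1/(1+e^{1/T})$. The flips $0\to1$ and $1\to0$ have rates $c\gamma(n_x)$ and $(1-c)\gamma(n_x)$. We allow any fixed $\gamma$ with $\gamma(0)=0$, $\gamma(1)=1$ and $\gamma(n)>0$ for $n\ge2$. This includes both usual choices, $\gamma(n)=n$ and $\gamma(n)=\min(n,1)$. The process starts in equilibrium, the product measure of density $c$, whose average is written $\langle\cdot\rangle$.

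The bonds of a cage break when it first becomes mobile. Thus $x$ *survives* up to time $t$ if $\eta_x=0$ throughout $[0,t]$. We observe the window $Q_L=LQ\cap\mathbb Z^2$, where $Q=[-\frac12,\frac12)^2$, and write

$$
\xi=c^{-1/2},\qquad \Lambda=\ln L,\qquad u=\pi c^2t,\qquad \tau_{\rm b}=\frac{\ln\xi}{\pi c^2}. \tag{3}
$$

Let $N_{\rm suv}$ be the number of survivors in $Q_L$, and let $\mu$ be the uniform probability measure on their rescaled positions $x/L$.

To describe the limit, put $K(v,v')=-\ln|v-v'|$ and extend $K$ bilinearly to densities. Let $\Phi$ be the centered Gaussian field on the plane with ${\rm Var}\,\Phi(\zeta)=2\theta K(\zeta,\zeta)$ whenever $\int\zeta=0$, normalized to have zero mean on $Q$. Write $\Phi_\varepsilon$ for its circle averages. For $0\le\theta<2$ the Gaussian multiplicative chaos [12] on $Q$ and its normalization are

$$
M_\theta(dv)=\lim_{\varepsilon\to0}\varepsilon^\theta e^{\Phi_\varepsilon(v)}dv,\qquad \mu_\theta=M_\theta/M_\theta(Q). \tag{4}
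$$

Almost surely $M_\theta$ has no atoms and charges every open set. Finally, let $\Gamma_s$ be the sum of a Poisson number, with mean $s$, of independent unit exponential variables.

**Theorem 2.** *(a) As $T\to0$, a given site survives up to time $s\tau_{\rm b}$ with probability tending to $e^{-s}$.*

*(b) Fix $\delta>0$. Let $T\to0$ and $L\to\infty$ with*

$$
L\le\xi^{1-\delta},\qquad u/\Lambda^2\to\bar\theta\in(0,\infty),\qquad t/\tau_{\rm b}\to s\in(0,\infty].
$$

*If $s<\infty$, put $\Theta=\bar\theta\,\Gamma_s/s$. If $s=\infty$, put $\Theta=\bar\theta$ and assume $\bar\theta\ne2$. Then*

$$
\Bigl(2-\frac{\ln N_{\rm suv}}{\ln L},\ \mu\Bigr)\longrightarrow(\Theta,\mu_\Theta)\quad\text{in law}. \tag{5}
$$

*Given $\Theta=\theta$, the measure on the right has the law (4). The left side is read as "empty" when $N_{\rm suv}=0$, and the right side when $\Theta>2$.*

*(c) On $0<\Theta<2$, the spectrum (1) converges in probability, in the limit (b) followed by $l/L\to0$, to*

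$$
\alpha(q)=2+\Theta-2\Theta q,\qquad f(\alpha)=2-\frac{(\alpha-2-\Theta)^2}{4\Theta} \tag{6}
$$

*for $|q|\le q_c=\sqrt{2/\Theta}$. For $|q|>q_c$ we have $f=0$, and $\alpha$ stays at $\alpha_{\min}=(\sqrt2-\sqrt\Theta)^2$ or $\alpha_{\max}=(\sqrt2+\sqrt\Theta)^2$.*

The derivation has three steps. We find how long the window is exposed to mobility, split this exposure into independent excursions, and determine the set that the excursions leave intact. Throughout, $L\le\xi^{1-\delta}$ and $u=O(\Lambda^2)$.

For a function $V$ on $\mathbb Z^2$ define

$$
Y_V=\pi c\int_0^t\sum_xV(x)\eta_x(t')\,dt'.
$$

The *exposure* is $Y=Y_\sigma$, where $\sigma$ is the uniform probability on $Q_L$. Its mean is $u$.

Call a disc *crowded* if it contains two mobile sites at lattice distance exactly 2. A given such pair is present with probability $c^2$. It is created at stationary rate at most $Cc^3$, since a third mobile site is needed. For a disc of radius $d$, therefore,

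$$
P(\text{crowded at some time in }[0,t])\le Ccd^2(1+u). \tag{7}
$$

We write $a$ for $\pi/2$ times the potential kernel of $\mathbb Z^2$ [13]. Its graph Laplacian is $\Delta a=2\pi\mathbf 1_{\{0\}}$, and

$$
a(0)=0,\qquad a(z)=\ln|z|+\kappa_0+O(|z|^{-2}).
$$

**Lemma 1.** *Let $g=\ln(\xi/L)$. If $u/g\to s'\in(0,\infty)$, then $Y/g\to\Gamma_{s'}$ in law. If $u/g\to\infty$, then $Y/u\to1$ in probability.*

*Proof.* Fix $\lambda>0$ and a small $\varepsilon>0$, and put $\xi_\pm=\xi e^{\pm\varepsilon g}$. The Dirichlet form of the process is

$$
\mathcal D(F)=c(1-c)\sum_x\langle\gamma(n_x)(\nabla_xF)^2\rangle,
$$

where $\nabla_xF$ is the change of $F$ when $\eta_x$ goes from 0 to 1. For functions on $\mathbb Z^2$ let $\mathcal E(\varphi)=(2\pi)^{-1}\sum_{\rm edges}(\nabla\varphi)^2$.

We first bound $Ee^{-\lambda Y/g}$ from below. Let $w$ equal $w_0\in[0,1]$ for $|x|\le L$, vanish for $|x|\ge\xi_-$, and be linear in $\ln|x|$ in between. Then $\mathcal E(w)=(1+o(1))w_0^2/((1-\varepsilon)g)$. Take

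$$
F=\Bigl(1-\sum_x\frac{\eta_xw(x)}{1+n_x}\Bigr)_+ .
$$

If a neighbor $x$ of $y$ is the only other mobile site within distance 2 of $y$, a flip at $y$ changes the sum by $\pm(w(y)-w(x))/2$. All other flips contribute $O(c^3\xi_-^2)$ to $\mathcal D(F)$. Hence

$$
\mathcal D(F)\le\pi c^2\mathcal E(w)+Cc^2e^{-2\varepsilon g}.
$$

Also $\langle F^2\rangle\to1$, and $\langle\eta_xF^2\rangle\le c(1-w_0)^2+4c^2$ on $Q_L$.

Let $\mathcal H$ be minus the generator plus $(\lambda\pi c/g)\sum_x\sigma(x)\eta_x$. Since $0\le F\le1$, the Feynman–Kac formula and Jensen's inequality give

$$
Ee^{-\lambda Y/g}\ge\langle Fe^{-t\mathcal H}F\rangle\ge\langle F^2\rangle\exp\bigl(-t\langle F\mathcal HF\rangle/\langle F^2\rangle\bigr).
$$

Choose $w_0=\lambda/(1+\lambda)$ and let $\varepsilon\to0$ last. For finite $s'$ we obtain

$$
\liminf Ee^{-\lambda Y/g}\ge e^{-s'\lambda/(1+\lambda)}=Ee^{-\lambda\Gamma_{s'}}. \tag{8}
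$$

For the upper bound, replace $\gamma(n)$ by $n$ at the sites $|x|\le\xi_-$. By (7) this alters the trajectory with probability $o(1)$. Given a local function $F$, define $\varphi\ge0$ by $c\varphi(x)^2=\langle\eta_xF^2\rangle$. It is constant outside a finite set. For an edge $xy$ let $F_{ij}$ be $F$ with $(\eta_x,\eta_y)=(i,j)$. The triangle inequality in $L^2$ gives

$$
(\varphi(x)-\varphi(y))^2\le(1-c)\|F_{10}-F_{01}\|^2\le2(1-c)\bigl(\|F_{11}-F_{10}\|^2+\|F_{11}-F_{01}\|^2\bigr).
$$

Summation yields $\mathcal D(F)\ge\pi c^2\mathcal E'(\varphi)$, where $\mathcal E'$ is $\mathcal E$ with the edges not contained in the disc weighted by a positive constant. This is an analogue of the Hoffmann-Ostenhof inequality [14].

Let $\sigma_+$ be uniform on a centered square of side $\lceil\xi_+\rceil$, and put $\psi=a*(\sigma-\sigma_+)$. Then $\mathcal E(\psi)=(1+\varepsilon)g+O(1)$. Outside the disc $|\nabla\psi|\le C\min(|z|^{-1},\xi_+|z|^{-2})$, so those edges contribute at most $C\varepsilon g$. Summation by parts and the Schwarz inequality give

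$$
\Bigl(\sum(\sigma-\sigma_+)\varphi\Bigr)^2\le(1+C\varepsilon)g\,\mathcal E'(\varphi).
$$

By the planar Poincaré inequality, the variance of $\varphi$ under $\sigma_+$ is at most $C\mathcal E'(\varphi)$. A second use of the Schwarz inequality then gives

$$
\frac{\lambda_+}g\sum\sigma_+\varphi^2\le\frac\lambda g\sum\sigma\varphi^2+\mathcal E'(\varphi),\qquad \lambda_+=\frac{\lambda}{1+(1+C\varepsilon)\lambda}.
$$

Thus $\mathcal H-(\lambda_+\pi c/g)\sum_x\sigma_+(x)\eta_x$ is nonnegative, and

$$
E\exp\bigl((-\lambda Y+\lambda_+Y_{\sigma_+})/g\bigr)\le1.
$$

The spectral gap is at least $c^2/(C\ln(1/c))$. This is Theorem 6.4 of Ref. 6 for $\gamma=\min(n,1)$, and it extends to our rates by comparison of Dirichlet forms. Hence

$$
{\rm Var}\,Y_{\sigma_+}\le\frac{2t\pi^2c^3}{\xi_+^2\,{\rm gap}}=o(u^2).
$$

So $A=\{Y_{\sigma_+}\ge(1-\varepsilon)u\}$ has probability tending to one, and

$$
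E[e^{-\lambda Y/g};A]\le e^{-(1-\varepsilon)\lambda_+u/g}. \tag{9}
$$

For finite $s'$ this matches (8) as $\varepsilon\to0$. If $u/g\to\infty$, Markov's inequality and (9) with small $\lambda,\varepsilon$ give $P(Y<(1-\varepsilon')u)\to0$ for every $\varepsilon'>0$. Since $EY=u$, it follows that $Y/u\to1$. ∎

We next follow a single defect. It alternates between one mobile site and two adjacent mobile sites, and we represent the latter state by the midpoint of the edge. The resulting *free walk* jumps from a site to each adjacent midpoint at rate $c$, and from a midpoint to each end at rate $1-c$. It breaks $x$ when it hits the set $S_x$ of the four midpoints around $x$. Extend $a$ to midpoints by averaging. The generator $\mathcal L$ of the free walk then satisfies $\mathcal La=\pi c\mathbf 1_{\{0\}}$, and $a=\pi/4$ on $S_0$.

Set

$$
b=(\ln\Lambda)^2,\qquad r=e^bL,\qquad R=e^{2b}L,\qquad R'=e^{3b}L.
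$$

Thus $e^{-b}$ is smaller than any power of $1/\Lambda$. The *ring* consists of the sites with $r-1<|z|\le r$, and we fix a site $z_0$ on it. An *excursion* is a free walk from the ring to the first site with $|z|\ge R$. Its *trace* is its path, with holding times, observed only on $Q_L$ and the adjacent midpoints. For excursions, $Y_V$ counts the time spent on sites.

**Lemma 2.** *The FA process can be coupled with independent excursions from $z_0$, and an integer $N$ independent of them, so that the following holds with probability tending to one. The survivors in $Q_L$ are the sites not broken by the first $N$ excursions, and $Y$ differs from the total exposure of these excursions by $o(1)$.*

*Proof.* We first show that a function $|F|\le1$, harmonic on $L<|z|<R$, oscillates by at most $Ce^{-b}$ on the ring. Multiply $F$ by a smooth cutoff $\chi$ equal to 1 on $3L\le|z|\le R/3$ and supported in $2L\le|z|\le R/2$. Then $\chi F=a*\nu$ with $\nu=\Delta(\chi F)/2\pi$. The charge $\nu$ lives on the two transition annuli, and $\sum|\nu|\le C$ by the gradient estimate for harmonic functions [13]. For $y$ in these annuli, $a(\cdot-y)$ oscillates by $O(e^{-b})$ on the ring, which proves the claim.

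It follows that the law of the trace depends on the starting point by at most $Ce^{-b}$ in total variation. After its last visit to the window, if any, an excursion crosses the ring and continues as a walk conditioned to avoid the window. The conditioning event has probability bounded below. Applying the claim to numerator and denominator, we find that the law of the endpoint, given the trace and the start, is within $Ce^{-b}$ of one fixed law.

A *trip* is a free walk from the ring to the first site with $|z|\ge R'$. It consists of $N'$ excursions, each followed by an outer piece. Each outer piece is the last with probability $\frac12+o(1)$, so $EN'\le C$. Up to an error $Ce^{-b}$, the traces are therefore drawn from an i.i.d. sequence independent of the outer pieces.

We must also decouple the duration of the trip. Its excursions last a total time $\vartheta$ with mean at most $CR^2/c$. Thus $\vartheta\le e^{-b}R'^2/c$ except with probability $Ce^{-b}$. Let $P_{t'}$ be the transition kernel of an outer piece, killed at its end, and put $t_1=e^{-b/4}R'^2/c$.

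The walk is reversible, with weight 1 on sites and $c/(1-c)$ on midpoints. For a site $z$, the function $P_{t'}(z,z)$ decreases in $t'$ and has integral at most $C\Lambda/c$. The Schwarz inequality and the spectral theorem give

$$
\|P_{t_1+\vartheta}(z,\cdot)-P_{t_1}(z,\cdot)\|_1\le CR'\frac\vartheta{t_1}P_{t_1}(z,z)^{1/2}\le C\Lambda^{1/2}e^{-5b/8}.
$$

By Doob's inequality, radius $R'$ is reached before time $2t_1$ with probability at most $Ce^{-b/4}$. So a delay by $\vartheta$ changes the joint law of the duration and endpoint of the last outer piece by at most $Ce^{-b/4}$. Conditioning on everything before that piece, we may drop $\vartheta$ from the duration at this cost. In summary, up to $Ce^{-b/4}$, the traces of a trip come from an i.i.d. sequence independent of $N'$, the duration and the endpoint.

Now define an auxiliary process. Whenever an isolated mobile site appears on the ring, it is removed and performs an independent trip. When the trip ends, its endpoint is made mobile. As long as the disc of radius $2R'$ is uncrowded, clusters there have at most two sites and disjoint neighborhoods. The configuration together with the trips then has the FA rates, apart from FA flips that create crowding. The two processes can thus be coupled until crowding occurs.

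Since $cR'^2(1+u)\to0$, with probability tending to one the disc is never crowded and has no mobile site at times $0$ and $t$. The two-site states contribute at most $4cu=o(1)$ to $EY$.

The rest of the auxiliary process sees a trip only through its duration and endpoint. We replace the first $\lceil\Lambda^3\rceil$ trips successively by their decoupled versions, at total cost $C\Lambda^3e^{-b/4}\to0$. Let $N$ count the excursions of those among them that start before $t$. Then $N$ is independent of the sequence of traces.

By (11) below, the exposure of an excursion has mean $b+o(1)$ and variance $O(b^2)$. So $\Lambda^3$ trips would give $Y\ge\Lambda^3$ with probability tending to one. As $EY=O(\Lambda^2)$, that many trips occur with probability $o(1)$. ∎

Consider now a deterministic number $N$ of independent excursions from $z_0$. Put $\kappa=\kappa_0-\pi/4$ and

$$
W(x)=\mathbf 1\{x\text{ survives}\}\,e^{Y/\Lambda},\qquad M^L=L^{-2}\sum_{x\in Q_L}W(x)\delta_{x/L}.
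$$

The factor $e^{Y/\Lambda}$ removes a diverging fluctuation common to the whole window. It cancels in $\mu=M^L/M^L(Q)$.

The next lemma is the counterpart of the theorem of Ref. 11 for our excursions. Its proof uses the idea of characterizing a chaos by shifts of its field [15].

**Lemma 3.** *If $Nb/\Lambda^2\to\theta\in[0,2)$, then $M^L\to e^{\theta\kappa}M_\theta$ in law.*

*Proof.* We begin with one excursion. Let $G(z,y)$ be $\pi c$ times the mean time spent at $y\in Q_L$ starting from $z$. Optional stopping gives

$$
G(z,y)=\ln R+\kappa_0-a(z-y)+O(e^{-b}).
$$

Hence $G(z_0,y)=b+O(e^{-b})$. For distinct sites of the window,

$$
G(x,y)=2b+K(x/L,y/L)+O(|x-y|^{-1}+e^{-b}).
$$

Let $H_x$ be the indicator of hitting $S_x$. The Markov property gives, for $z\ne x$,

$$
E_zH_x=\frac{G(z,x)}{\Lambda+2b+\kappa+O(e^{-b})}. \tag{10}
$$

For a polynomial $\chi$, write $Y[\chi]=Y_V$ with $V(x)=\sigma(x)\chi(x/L)$, and let $m=\int_Q\chi$. If $x/L\to v$ and $y/L\to v'\ne v$, then

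$$
\begin{aligned}
EY[\chi]&=bm+O(e^{-b}),\\
EY[\chi]^2&=2b\,[2bm^2+K(\chi,\chi)+o(1)],\\
EH_xY[\chi]&=(2b/\Lambda)\,[2bm+K(v,\chi)+o(1)],\\
EH_xH_y&=(2b/\Lambda^2)\,[2b+K(v,v')+o(1)].
\end{aligned} \tag{11}
$$

Each factor 2 comes from the two time orders in the Markov property. In the third line, the time spent at $y$ before hitting $S_x$ is governed by $G(z_0,y)-O(bG(x,y)/\Lambda)$. The correction contributes $O(b^3/\Lambda^2)$, because $G(x,\cdot)^2$ has window average $O(b^2)$. In the fourth line, the probability of hitting $S_x$ first is $EH_x-O(b^2/\Lambda^2)$.

The mean exposure is at most $Cb$ from every starting point. By the Markov property it has an exponential tail on the scale $b$, so values above $b^3$ are negligible. In the expansion of $\prod_i(1-H_{x_i})e^{Y[\chi]/\Lambda}$, terms beyond second order therefore contribute $O(b^9/\Lambda^3)$.

Take $m\in\{0,1,2\}$ sites with distinct limits $x_i/L\to v_i$, and take $\int_Q\chi=m$. The first-order terms sum to $(b/\Lambda^2)[m(2b+\kappa)+o(1)]$. The second-order terms not containing $K$ sum to $-2mb^2/\Lambda^2$, which cancels the divergent part. Raising the result to the power $N$, we find

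$$
E\Bigl[e^{X_L(\zeta)}\prod_{i=1}^mW(x_i)\Bigr]\to\exp\theta\Bigl[m\kappa+2\sum_{i<i'}K(v_i,v_{i'})-2\sum_iK(v_i,\chi)+K(\chi,\chi)\Bigr]. \tag{12}
$$

Here $\int_Q\zeta=0$, $\chi=m-\zeta$ and $X_L(\zeta)=-Y[\zeta]/\Lambda$. The convergence is uniform when the points are kept apart.

For $m=0$, (12) says that $X_L\to\Phi$. For $m=1,2$, the Cameron–Martin formula shows that its right side is the density of $E[e^{\Phi(\zeta)}\prod_iM(dv_i)]$ at distinct points, where $M=e^{\theta\kappa}M_\theta$.

To control nearby points we prove that, for some $\delta'>0$,

$$
\limsup_L\ \sup_xE\bigl[W(x)\min\{1,M^L(B(x/L,\varepsilon))\}\bigr]\le C\varepsilon^{\delta'}, \tag{13}
$$

where $B$ denotes an open ball. Choose $\theta'>\theta$ and $h,\beta\in(0,1)$ with $\theta'(1+h)<2$ and $\theta'+2\beta<2$. For integers $1\le j\le(1-\beta)\Lambda$ put $\ell=\Lambda-j$, and let $\sigma_j$ be uniform on

$$
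A_j=\{y\in Q_L:\ e^{\ell-1}<|y-x|\le e^\ell\}.
$$

With $\rho=\ln(1+|z-x|)$ we have, uniformly,

$$
\begin{aligned}
a_x&:=a(\cdot-x)=\rho+O(1),\\
U&:=a*\sigma-\Lambda=(\rho-\Lambda)_++O(1),\\
U_j&:=a*\sigma_j-\ell=(\rho-\ell)_++O(1).
\end{aligned}
$$

Also $\mathcal LU=\pi c\sigma$ and $\mathcal LU_j=\pi c\sigma_j$. For $y\in A_j$ and a large constant $D$, define

$$
\begin{aligned}
V_1&=\sigma/\Lambda+\sigma_j/\ell,&\psi_1&=a_x+a_y-\ell+D-(1+2D/\ell)U_j-(1+2D/\Lambda)U,\\
V_2&=(1+h)\sigma/\Lambda-h\sigma_j/\ell,&\psi_2&=a_x+D+hU_j-(1+h)\bigl(1+(hj+2D)/\Lambda\bigr)U,\\
V_3&=(1+h)\sigma/\Lambda,&\psi_3&=a_x+D-(1+h)(1+2D/\Lambda)U.
\end{aligned}
$$

For large $L$ all three $\psi_i$ are positive on $|z|\le R+1$. On $Q_L$ we have $\psi_1,\psi_3\le\Lambda+2D$ and $\psi_2\le\Lambda+hj+2D$. On $A_j$ we have $\psi_1\le\ell+2D$ and $\psi_2\ge\ell$.

Consequently $\mathcal L\psi_i+\pi cV_i\psi_i\le0$ away from $x$, and away from $y$ as well when $i=1$. Thus $e^{Y_{V_i}}\psi_i$ is a supermartingale along an excursion killed on $S_x$, and also on $S_y$ when $i=1$.

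Between the ring and radius $R+1$,

$$
\psi_i={\rm const}-\omega_i\ln|z|+O(e^{-b})\ge(1-o(1))\Lambda,
$$

with $\omega_1=O(1/\Lambda)$, $\omega_2=(1+h)(hj+2D)/\Lambda$ and $\omega_3=h+O(1/\Lambda)$. By optional stopping, each excursion contributes a factor at most $1+(1+o(1))\omega_ib/\Lambda$. The $N$ excursions together contribute at most $e^{\theta'\omega_i\Lambda}$.

Write $M^L(A_j/L)=e^{Z_j}I_j$, where

$$
Z_j=Y/\Lambda-Y_{\sigma_j}/\ell,\qquad I_j=L^{-2}e^{Y_{\sigma_j}/\ell}\,\#\{\text{survivors in }A_j\}.
$$

The three bounds become

$$
E[W(x)I_j]\le Ce^{-2j},\qquad E[W(x)e^{hZ_j}]\le Ce^{\theta'h(1+h)j},\qquad E[W(x)e^{hY/\Lambda}]\le CL^{\theta'h}.
$$

With $h'=h/(1+h)$, the first two and Hölder's inequality give

$$
E\bigl[W(x)M^L(A_j/L)^{h'}\bigr]\le Ce^{-h'(2-\theta'(1+h))j}.
$$

The sites inside the last annulus have mass at most $CL^{2\beta-2}e^{Y/\Lambda}$. By the third bound they contribute at most $CL^{h(\theta'+2\beta-2)}\to0$ to (13). Summing over $j\ge\lfloor\ln(1/\varepsilon)\rfloor$ proves (13).

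By (12), the mass outside $B(x/L,\varepsilon)$ has $W(x)$-weighted mean at most $C_\varepsilon$. Hence, for any $J>0$,

$$
\limsup_LE[M^L(Q);\,M^L(Q)>J+1]\le C\varepsilon^{\delta'}+C_\varepsilon/J.
$$

So $M^L(Q)$ is uniformly integrable.

Let $(\Phi,M')$ be a subsequential limit of $(X_L,M^L)$, with the field indexed by mean-zero polynomials with rational coefficients. Averaging (13) over $x$ and using lower semicontinuity shows that $M'$ has no atoms. Convergence of the Laplace transforms (12) implies convergence of the corresponding weighted laws of $X_L$.

For $m=1$, uniform integrability now gives $E[M'\mid\Phi]=M$. For $m=2$, Fatou's lemma gives $E[M'\otimes M'\mid\Phi]\le M\otimes M$ off the diagonal. The diagonal has no mass because $M'$ has no atoms. For every continuous $\chi\ge0$, therefore,

$$
E[M'(\chi)^2\mid\Phi]\le M(\chi)^2=E[M'(\chi)\mid\Phi]^2.
$$

The conditional variance vanishes, so $M'=M$. ∎

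*Proof of Theorem 2.* Given $N$, the exposure in Lemma 2 has mean $(1+o(1))Nb$ and variance $O(Nb^2)$. Thus $Y$ and $Nb$ have the same limit law on either of the scales $\Lambda$ and $\Lambda^2$.

For (a), take $L=\lfloor\xi^{1/2}\rfloor$ and $t=s\tau_{\rm b}$. Then $g\sim\Lambda$ and $u/g\to2s$, so Lemma 1 gives $Nb/\Lambda\to\Gamma_{2s}$. By (10), the survival probability is

$$
E\bigl(1-(1+o(1))b/\Lambda\bigr)^N+o(1)\to Ee^{-\Gamma_{2s}}=e^{-s}.
$$

For (b), if $s<\infty$ then $\Lambda^2=O(\ln\xi)$, so $g\sim\ln\xi$ and $u/g\to s$. If $s=\infty$ then $u/g\to\infty$. In both cases Lemma 1 gives $Nb/\Lambda^2\to\Theta$. Since $N$ is independent of the excursions, we may condition on it.

On $\Theta<2$, Lemma 3 gives the limit of $\mu$, and also

$$
N_{\rm suv}=L^2e^{-Y/\Lambda}M^L(Q)=L^{2-\Theta+o(1)}.
$$

On $\Theta>2$, (10) shows that the conditional mean of $N_{\rm suv}$ tends to zero. The event $\Theta=2$ has probability zero.

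For (c), the box masses at fixed $L/l$ converge jointly to those of $\mu_\Theta$, which are positive. It remains to compute the spectrum of $M_\theta$. We use two known facts [12,16].

First, a box of side $\varepsilon$ satisfies $EM_\theta({\rm box})^q\le C\varepsilon^{(2+\theta)q-\theta q^2}$ for every real $q<2/\theta$. By Markov's inequality, $\tau(q)\ge(q-1)(2-\theta q)-o(1)$ in probability for $|q|<q_c$. The inequality $\sum\mu_k^q\le(\sum\mu_k^p)^{q/p}$ for $q/p\ge1$ extends this bound linearly beyond $\pm q_c$.

Second, for $|p|<q_c$, the points at which $M_\theta$ has local dimension $2+\theta-2\theta p$ form a set of Hausdorff dimension $2-\theta p^2$. Counting the boxes that meet or adjoin this set gives

$$
\tau(q)\le q(2+\theta-2\theta p)-(2-\theta p^2)+o(1).
$$

Optimization over $p$ matches the lower bound. The functions $\tau$ are concave and their limit is differentiable, so their derivatives converge as well. This gives (6). ∎

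We can now read off the effect of cooling. Keep $t/\tau_{\rm b}=s$ fixed, as in Ref. 2. Since $\ln\xi\sim1/(2T)$, Theorem 2 applies when $T\ln^2L$ tends to a positive constant, and gives

$$
\Theta=\frac{\Gamma_s}{2T\ln^2L},\qquad \alpha_{\max}-\alpha_{\min}=4\sqrt{2\Theta}=\frac4{\ln L}\sqrt{\frac{\Gamma_s}T}\qquad(\Theta<2). \tag{14}
$$

The law of $\Gamma_s$ does not depend on temperature. A fraction $e^{-s}$ of the windows has $\Theta=0$ and a trivial spectrum. In the others, cooling at a given window size raises $\alpha_{\max}$ and lowers $\alpha_{\min}$, until the window is emptied at $\Theta=2$. By (5), $\Theta$ is also the limit of $\ln(L^2/N_{\rm suv})/\ln L$. Equation (6) can therefore be tested on a snapshot without fitting any parameter.

The analogy with Anderson localization becomes an identity in law. A two-dimensional Dirac fermion in a Gaussian random vector potential has a critical zero mode whose density is the exponential of a logarithmically correlated Gaussian field [17]. Its parabolic spectrum and the freezing at $q_c$ were obtained in Ref. 18. Normalized on a window, this density is the measure $\mu_\theta$ of (4), with $\theta$ proportional to the disorder strength. In the FA model there is no quenched disorder, and the field is generated by the exposure to mobility.

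In conclusion, dynamical heterogeneity in the planar FA model has a multifractal scaling limit below the mean defect spacing $\xi$. We have obtained its full law, its spectrum and its broadening on cooling, together with the sharp bond life-time. The limit is approached only logarithmically in $L$, and it concerns surviving bonds in a model with essentially Arrhenius dynamics. For the soft-core mixture we have proved only the bound (2). Whether its surviving bonds also obey (6) remains open.
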